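\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CM{{\mathcal M}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\s{\sigma}
\def\vi{\varphi}
\def\Om{\Omega}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral approximation on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral approximation, orthogonal polynomials, Lebesgue constant,
Christoffel function, Sobolev space, convex body}

\begin{abstract}
Orthogonal polynomial expansions and the spectral-Galerkin projection are studied on
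convex bodies in $\RR^d$, $d\ge2$, where no explicit orthogonal basis is available.
The Lebesgue constant of the expansion and the $W^1_\infty$ norm of the Galerkin
projection are $O(n^{d-1/2})$ on every convex body. Their exact order is $n^{d/2}$
whenever the boundary is $C^{1,1}$, and it is $n^{d-1/2}$ on every polytope with a
facet opposite to a vertex. The Canuto--Quarteroni estimate in Sobolev norms is
extended to all convex bodies and shown to be sharp on each body of these two classes.
The main tool is a monotonicity theorem: at every point of a convex body, the diagonal
of the reproducing kernel of degree $n$, divided by the square of the dimension of the
polynomial space, does not increase with $n$.
\end{abstract}

\maketitle

\section{Introduction}

A spectral method replaces the solution of a differential equation by its orthogonal
projection onto the space $\Pi_n$ of polynomials of total degree at most $n$. Such
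projections are used on the cube, the simplex and the ball, and also on the general
polytopes that serve as elements in discontinuous Galerkin methods \cite{CDGH}. Two of
them are basic on a domain $\Om\subset\RR^d$. The first is the partial sum $S_nf$ of
the Fourier orthogonal expansion in $L^2(\Om)$. The second is the Galerkin, or Ritz,
projection $R_nf\in\Pi_n$, defined by
\begin{equation}\label{eq:Ritz}
 \int_\Om\nabla(f-R_nf)\cdot\nabla q\,dy=0\quad(q\in\Pi_n),\qquad
 \int_\Om(f-R_nf)\,dy=0 .
\end{equation}

On the cube, Canuto and Quarteroni \cite{CQ} proved that
\begin{equation}\label{eq:CQ}
 \|f-S_nf\|_{W_2^k}\le c\,n^{2k-r-1/2}\|f\|_{W_2^r},\qquad 1\le k\le r,
\end{equation}
and Figueroa \cite{F} proved the same on the ball. The boundary values of $f-S_nf$ on
simplices were estimated in \cite{Ch,MW}. The Lebesgue constant of $S_n$ is of order
$n^{d/2}$ on the ball and $n^{d-1/2}$ on the simplex; see \cite{X99,DX09}. Li and Xu
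\cite{LX} constructed Sobolev orthogonal polynomials on the ball and obtained optimal
error estimates in $W^s_p$, $1<p<\infty$. For $s=1$ their partial sum agrees with
$R_nf$ up to a constant. When $p\ne2$, however, their theorem concerns a sum modified
by a smooth cut-off function, not the Galerkin solution itself. The $W^1_\infty$
stability of spectral Ritz projections is also the subject of the recent preprint
\cite{GL}.

The results of \cite{CQ,F,Ch,MW,X99,DX09,LX} depend on explicit orthogonal bases or on
the differential equations that these bases satisfy. A general domain has neither.
Best approximation on such domains is nevertheless well developed \cite{DaP}, and the
size of the reproducing kernel $K_n(x,x)$ of $\Pi_n$ is known in many cases
\cite{DiP}. Combined with the inequalities of Cauchy--Schwarz and Markov, this
knowledge gives bounds for $S_n$ that exceed the classical ones by a factor
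$\sqrt n$. To remove this factor one has to control the orthogonal polynomials of a
single degree, that is, the difference $K_n(x,x)-K_{n-1}(x,x)$. In one variable this
is the question of boundedness of orthonormal polynomials, and for eigenfunctions on a
manifold it is answered by H\"ormander's estimate \cite{H}. Leading order asymptotics
of $K_n(x,x)$, such as those in \cite{KL} or those of Huang \cite{Hu} for symmetric
convex bodies, show only that the difference is $o(n^d)$ in the interior. The expected
order is $n^{d-1}$.

The purpose of this paper is to obtain the sharp estimates on convex bodies. It turns
out that the differential equation can be replaced by the Euler operator
$(y-x)\cdot\nabla$, which preserves $\Pi_n$ and whose symmetric part is, up to a
constant, a positive form on the boundary. This leads to the following theorem.

\begin{thm}\label{thm:A}
Let $\Om\subset\RR^d$ be a convex body and $x\in\Om$. Then
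$K_n(x,x)/\binom{n+d}{d}^2$ is a nonincreasing function of $n$. In particular,
$$
 K_n(x,x)-K_{n-1}(x,x)\le\frac{2d}{n+d}\,K_n(x,x).
$$
Moreover, $K_{n+1}(x,x)-K_{n-1}(x,x)\sim n^{d-1}$ for $n\ge1$, uniformly on compact
subsets of the interior of $\Om$.
\end{thm}

The quotient is constant when $x$ is the apex of a cone, much as in the
Bishop--Gromov inequality. Our main result on approximation is the following.

\begin{thm}\label{thm:B}
Let $\Om\subset\RR^d$, $d\ge2$, be a convex body. Put $\s=d/2$ if $\partial\Om$ is of
class $C^{1,1}$, and $\s=d-1/2$ otherwise. Then, for $n\ge1$ and integers $k,r$,
\begin{align}
 \|f-S_nf\|_{L^\infty}&\le c\,n^{\s-r}\|f\|_{W^r_\infty},&& r\ge0,\label{eq:B1}\\
 \|f-R_nf\|_{W^1_\infty}&\le c\,n^{\s+1-r}\|f\|_{W^r_\infty},&& r\ge1,\label{eq:B2}\\
 \|f-S_nf\|_{W^k_2}&\le c\,n^{2k-r-1/2}\|f\|_{W^r_2},&& 1\le k\le r.\label{eq:B3}
\end{align}
If $\partial\Om$ is of class $C^{1,1}$, or if $\Om$ is a polytope with a facet
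opposite to a vertex, then each estimate is sharp for every $n$: the reverse
inequality, with another constant $c>0$ independent of $n$, holds for some
$f=f_n\ne0$.
\end{thm}

A facet is opposite to a vertex if the other supporting hyperplane parallel to it
meets $\Om$ in one point. Thus the Lebesgue constant of every smooth convex body has
the same order as that of the ball, with no assumption on curvature or symmetry. To
our knowledge, the order was not previously known for any smooth body other than an
ellipsoid. Pointwise versions are given in Section~4.1.

The boundary identity that we use is of Rellich type \cite{R}. The operator in the
proof of Theorem~\ref{thm:A} acts along rays, where it is the Blaschke factor familiar
from M\"untz--Legendre polynomials \cite{BEZ}. Passing from a bound on single degrees
to a Lebesgue constant is an idea from the theory of eigenfunction expansions
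\cite{So}. For the lower bounds we construct an orthogonal polynomial of $\Om$ that
focuses at one boundary point, and prove the focusing by a second boundary identity.

The next section collects notation and known results. Section~3 develops the
orthogonal structure on a convex body and proves Theorem~\ref{thm:A}. The results on
approximation are stated and proved in Section~4, and Section~5 applies them to the
spectral-Galerkin method and gives examples. The computations with Jacobi polynomials
are placed in Appendix~A.

\section{Preliminaries and background}

Throughout the paper $\Om$ is a convex body in $\RR^d$, $d\ge2$, with outer unit
normal $\nu$ and surface measure $d\omega$. We write $\la\cdot,\cdot\ra$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\Om)$, for scalar functions as well
as vector fields, and $\dist$ between functions refers to this norm. The letter $c$
denotes a positive constant that may depend on $\Om$ and other fixed parameters, but
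not on $n$. We write $A\sim B$ if $c^{-1}A\le B\le cA$.

\subsection{Orthogonal polynomials}
Let $N_n=\dim\Pi_n=\binom{n+d}{d}$, $\Pi_{-1}=\{0\}$ and
$\CV_n=\Pi_n\ominus\Pi_{n-1}$. The orthogonal projections onto $\Pi_n$ and $\CV_n$ are
$S_n$ and $\proj_n$. The kernel $K_n(x,y)$ of $S_n$ satisfies
\begin{equation}\label{eq:extremal}
 K_n(x,x)=\max\{p(x)^2:\ p\in\Pi_n,\ \|p\|=1\},
\end{equation}
so $K_n(x,x)$ decreases when the domain is enlarged. At the center of a cube it is of
order $(n+1)^d$, as one sees from products of Legendre polynomials. Comparison with
cubes centered at $x$ therefore gives
\begin{equation}\label{eq:Kint}
 K_n(x,x)\sim (n+1)^d\quad\text{on compact subsets of the interior of }\Om.
\end{equation}

\subsection{Two classes of convex bodies}
Write $y=(y',t)\in\RR^{d-1}\times\RR$ and $e_d=(0,1)$. For a function $w\ge0$ on
$[-1,1]$ we consider the condition that, for some $0<b<b'$,
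\begin{equation}\label{eq:position}
 \{|t|\le1,\ |y'|\le b\,w(t)\}\subset\Om\subset\{|t|\le1,\ |y'|\le b'w(t)\}.
\end{equation}

\begin{defn}
The body $\Om$ is \emph{smooth} if it is a union of closed balls of a fixed radius
$r_0$, or equivalently if $\partial\Om$ is of class $C^{1,1}$. It is \emph{conical} if
\eqref{eq:position} holds with $w(t)=1-t$ after an affine change of variables.
\end{defn}

A cone over a convex body is conical. So is a polytope with a facet opposite to a
vertex: send the vertex to $e_d$, the facet into $\{t=-1\}$, and a relative interior
point of the facet to $-e_d$.

\begin{lem}\label{lem:smooth}
If $\Om$ is smooth, then $K_n(x,x)\le c(n+1)^{d+1}$ on $\Om$, and
\eqref{eq:position} holds with $w(t)=\sqrt{1-t^2}$ after a similarity.
\end{lem}

\begin{proof}
Each $x\in\Om$ lies in a ball of radius $r_0$ contained in $\Om$, so it suffices to
prove the first claim for the unit ball. Lebesgue measure on the ball is a multiple of
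the projection of the surface measure of $\mathbb S^{d+1}$. The reproducing kernel of
the polynomials of degree at most $n$ on this sphere is constant on the diagonal and
of order $(n+1)^{d+1}$, and \eqref{eq:extremal} applies.

Next, place the endpoints of a diameter of $\Om$ at $\pm e_d$. Then $\Om$ lies in both
balls of radius $2$ centered at $\pm e_d$, so
$|y'|^2\le4-(1+|t|)^2\le3(1-t^2)$ on $\Om$. Also $\Om$ contains the convex hull of the
two balls of radius $r_0$ centered at $\pm(1-r_0)e_d$, where $r_0\le1$ now denotes the
rescaled radius. This gives the first inclusion with $b=r_0/2$.
\end{proof}

\subsection{Approximation in Sobolev spaces}
We need three known facts. The first is Jackson's theorem. For $1\le p\le\infty$,
$f\in W^r_p(\Om)$ and $n\ge1$ there is $q\in\Pi_n$ with
\begin{equation}\label{eq:Jackson}
 \|f-q\|_{W^k_p}\le c\,n^{k-r}\|f\|_{W^r_p},\qquad 0\le k\le r .
\end{equation}
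It follows from the periodic theorem by extending $f$ to a function supported inside a
larger cube \cite[Chapter VI]{St} and making the cosine substitution in each variable.

Second, the Neumann problem on a convex domain is $W^2_2$ regular
\cite[Theorem 3.2.1.3]{G}. Hence, for $n\ge1$ and $u\in W^1_2(\Om)$,
\begin{equation}\label{eq:AN}
 \|u\|\le c\,n^{-1}\|\nabla u\|\qquad\text{if }\int_\Om u=0\text{ and }
 \nabla u\perp\nabla\Pi_n .
\end{equation}
Indeed, solve $-\Delta z=u$, $\partial_\nu z=0$, write
$\|u\|^2=\la\nabla u,\nabla(z-q)\ra$ and use \eqref{eq:Jackson}.

Third, let $\vartheta$ be smooth, supported in a ball inside $\Om$, with integral one.
Costabel and McIntosh \cite{CM} proved that
$$
 TF(y)=\int\vartheta(x)\int_0^1(y-x)\cdot F(x+s(y-x))\,ds\,dx
$$
is bounded from $L^2(\Om)^d$ to $W^1_2(\Om)$. It maps $(\Pi_n)^d$ to $\Pi_{n+1}$, and
$\nabla T\nabla g=\nabla g$. Applying $\nabla T$ to $\nabla g-Q$ with
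$Q\in(\Pi_n)^d$, we get
\begin{equation}\label{eq:CM}
 \dist(\nabla g,\nabla\Pi_{n+1})\le c\,\dist(\nabla g,(\Pi_n)^d),
 \qquad g\in W^1_2(\Om).
\end{equation}
On the ball this holds with $c=1$, by the commutation relation in \cite{LX}.

\section{Orthogonal structure on a convex body}

We treat $S_n$ and $R_n$ together. Let $\CM_n$ denote one of the two spaces
$$
 \CM_n=\Pi_n\quad\text{(scalar case)},\qquad
 \CM_n=\nabla\Pi_{n+1}\quad\text{(gradient case)},
$$
and let $\CP_n$ be the orthogonal projection onto $\CM_n$. Thus $\CP_n=S_n$ in the
scalar case, and $\CP_n\nabla f=\nabla R_{n+1}f$ in the gradient case.

For $x\in\Om$ let $E_x=(y-x)\cdot\nabla_y$, acting on each component. The operator
$E_x-n$ lowers the degree of a polynomial of degree $n$, and
$E_x\nabla u=\nabla(E_xu-u)$. Hence, in both cases,
\begin{equation}\label{eq:Euler}
 (E_x-n)\CM_n\subset\CM_{n-1},\qquad (E_xp)(x)=0 .
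\end{equation}
The divergence theorem gives, for $f$ and $g$ in $W^1_2$,
\begin{equation}\label{eq:Rellich}
 B_x(f,g):=\int_{\partial\Om}f\cdot g\,\,(y-x)\cdot\nu\,d\omega
 =\la E_xf,g\ra+\la f,E_xg\ra+d\la f,g\ra .
\end{equation}
By convexity $(y-x)\cdot\nu\ge0$, so $B_x$ is positive semidefinite.

\begin{lem}\label{lem:boundary}
If $p\in\CM_n\ominus\CM_{n-1}$, then $B_x(p,p)=(2n+d)\|p\|^2$.
\end{lem}

\begin{proof}
By \eqref{eq:Euler}, $\la E_xp,p\ra=n\|p\|^2$.
\end{proof}

Fix $x\in\Om$ and a unit vector $e$, with $e=1$ in the scalar case. Define
$k_n\in\CM_n$ and $\k_n$ by
$$
 \la k_n,p\ra=e\cdot p(x)\quad(p\in\CM_n),\qquad \k_n=\|k_n\|^2=e\cdot k_n(x).
$$
In the scalar case $k_n=K_n(x,\cdot)$ and $\k_n=K_n(x,x)$. In the gradient case
$\k_n\le K_n(x,x)$, by \eqref{eq:extremal} applied to $e\cdot k_n$. For $m\ge n$ we
have $k_n=\CP_nk_m$, so $\|k_m-k_n\|^2=\k_m-\k_n$.

\begin{thm}\label{thm:mono}
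In both cases $\k_n/N_n^2$ is nonincreasing in $n$. Consequently
$\k_n\le N_n^2/|\Om|$ and
\begin{equation}\label{eq:cluster}
 \k_{n+j}-\k_n\le\Big[\Big(1+\frac j{n+1}\Big)^{2d}-1\Big]\k_n,\qquad j\ge0 .
\end{equation}
\end{thm}

\begin{proof}
Let $n\ge1$ and $h\in\CM_n$. Expanding the squares and using \eqref{eq:Rellich},
$$
 \|(n+d+E_x)h\|^2-\|(n-E_x)h\|^2=(2n+d)B_x(h,h)\ge0 .
$$
By \eqref{eq:Euler} the eigenvalues of $E_x$ on $\CM_n$ lie in $\{0,\dots,n\}$, so we
can choose $h$ with $(n+d+E_x)h=k_n$. Put $q=(n-E_x)h$. Then $q\in\CM_{n-1}$,
$\|q\|\le\|k_n\|$ and $q(x)=nh(x)=\frac n{n+d}k_n(x)$. Therefore
$$
 \frac n{n+d}\,\k_n=e\cdot q(x)=\la k_{n-1},q\ra\le\sqrt{\k_{n-1}\k_n}.
$$
Since $N_n/N_{n-1}=(n+d)/n$, this is the monotonicity. The consequences follow from
$\k_0=1/|\Om|$ and $N_{n+j}/N_n=\prod_{i=1}^d(1+j/(n+i))$.
\end{proof}

The next lemma turns \eqref{eq:cluster} into decay of $k_n$ away from $x$. In the
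gradient case we write $k_n=\nabla u_n$, where $u_n\in\Pi_{n+1}$ has mean zero.

\begin{lem}\label{lem:decay}
Let $q\in\Pi_l$ satisfy $q(x)=0$ and $|q|\le1$ on $\Om$, and put
$\delta=(\k_{n+2l}-\k_n)^{1/2}$. Then $\|qk_n\|\le\delta$ in the scalar case, and
$\|qk_n\|\le2\delta+3\|u_n\nabla q\|$ in the gradient case.
\end{lem}

\begin{proof}
If $p\in\CM_{n+2l}$ vanishes at $x$, then
$\la k_n,p\ra=\la k_n-k_{n+2l},p\ra\le\delta\|p\|$. In the scalar case take
$p=q^2k_n$. In the gradient case take $p=\nabla(q^2u_n)=q^2k_n+2qu_n\nabla q$. With
$A=\|qk_n\|$ and $D=\|u_n\nabla q\|$ we obtain $A^2\le\delta(A+2D)+2AD$, which implies
$A\le2\delta+3D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first two statements follow from Theorem~\ref{thm:mono} and
$1-n^2/(n+d)^2\le2d/(n+d)$. Together with \eqref{eq:Kint} they give the upper bound in
the last statement.

For the lower bound let $\rho$ be the diameter of $\Om$, and put
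$\ell_i(y)=(y_i-x_i)/\rho$. The polynomial $\ell_ik_n$ is orthogonal to $\Pi_{n-1}$, so
it lies in $\CV_n\oplus\CV_{n+1}$. By Lemmas~\ref{lem:boundary} and~\ref{lem:decay},
$$
 B_x(\ell_ik_n,\ell_ik_n)\le(4n+2d+2)\|\ell_ik_n\|^2\le(4n+2d+2)(\k_{n+2}-\k_n).
$$
On the other hand $\la E_xk_n,k_n\ra=(E_xk_n)(x)=0$, so $B_x(k_n,k_n)=d\k_n$. Hence
$$
 \sum_{i=1}^dB_x(\ell_ik_n,\ell_ik_n)\ge\rho^{-2}\dist(x,\partial\Om)^2\,d\,\k_n .
$$
By \eqref{eq:Kint}, $\k_{n+2}-\k_n\ge c(n+1)^{d-1}$ for all $n\ge0$.
\end{proof}

\section{Approximation by polynomials on a convex body}

We first state the results, which together contain Theorem~\ref{thm:B}. The proofs
occupy the remaining subsections.

\subsection{Main results}
As before, $\s=d/2$ if $\Om$ is smooth and $\s=d-1/2$ otherwise. By
Lemma~\ref{lem:smooth} and Theorem~\ref{thm:mono},
\begin{equation}\label{eq:Kmax}
 K_n(x,x)\le c(n+1)^{2\s+1},\qquad x\in\Om .
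\end{equation}

\begin{thm}\label{thm:uniform}
Let $\Om$ be a convex body, $x\in\Om$ and $n\ge1$. Then
\begin{equation}\label{eq:Lebesgue}
 \int_\Om|K_n(x,y)|\,dy\le c_d\Big(\frac{|\Om|\,K_n(x,x)}{n}\Big)^{1/2},
\end{equation}
where $c_d$ depends only on $d$. If $K_m(x,x)\le A(m+1)^\g$ for all $m$, where
$\g\ge2$, then in both the scalar and the gradient case
\begin{equation}\label{eq:pointwise}
 |\CP_nF(x)|\le c\sqrt A\,n^{(\g-1)/2}\|F\|_{L^\infty},
\end{equation}
with $c$ independent of $x$. In particular
$\|\CP_n\|_{L^\infty\to L^\infty}\le c\,n^\s$, and \eqref{eq:B1} and \eqref{eq:B2}
hold.
\end{thm}

By \eqref{eq:Kint}, the exponent $\s$ in \eqref{eq:B1}, and in the estimate of the
gradient in \eqref{eq:B2}, can be replaced by $(d-1)/2$ if the error is measured on a
compact subset of the interior.

\begin{thm}\label{thm:Sobolev}
Let $\Om$ be a convex body and $f\in W^r_2(\Om)$, $r\ge1$. Then \eqref{eq:B3} holds,
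and
\begin{equation}\label{eq:trace}
 \|f-S_nf\|_{L^2(\partial\Om)}\le c\,n^{1/2-r}\|f\|_{W^r_2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lower}
Let $\Om$ be smooth or conical, and let $r\ge0$. For all large $n$ there is a function
$f$, continuous on $\Om$ and orthogonal to $\Pi_{n-1}$, such that
$$
 \|f\|_{W^j_\infty}\le c\,n^j\ \ (0\le j\le r),\qquad
 \|S_nf\|_{L^\infty}\ge c\,n^\s,\qquad
 \|S_nf\|_{W^k_2}\ge c\,n^{2k-1/2}\ \ (k\ge1).
$$
If $r\ge1$, there is also a function $g$ such that
$$
 \|g\|_{W^j_\infty}\le c\,n^{j-1}\ \ (1\le j\le r),\qquad
 \|\nabla R_{n+1}g\|_{L^\infty}\ge c\,n^\s .
$$
\end{thm}

Since $\s>0$ and $2k-1/2>k$, the triangle inequality shows that these functions
reverse \eqref{eq:B1}--\eqref{eq:B3} for large $n$. For each of the finitely many
remaining $n$, a polynomial of degree $n+1$ will do. This proves the sharpness
statement of Theorem~\ref{thm:B}.

\subsection{Proof of Theorem \ref{thm:uniform}}
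Let $\rho$ be the diameter of $\Om$. For odd $j$ let $T_j$ be the Chebyshev polynomial,
and put
$$
 q_j(y)=1-\Big(\frac{T_j(s)}{js}\Big)^2,\qquad s=\frac{|y-x|}{2\rho}.
$$
Since $T_j(s)/s$ is even, $q_j\in\Pi_{2j}$. From $|T_j(s)|\le\min\{1,j|s|\}$ on
$[-1,1]$ and $|T_j'(0)|=j$ we see that $0\le q_j\le1$ on $\Om$, that $q_j(x)=0$, and
that $q_j(y)\ge3/4$ if $|y-x|\ge4\rho/j$. As $s\le1/2$ on $\Om$, Bernstein's inequality
gives $|\nabla q_j|\le cj$ there.

Let $j$ run through the powers $1,3,9,\dots$ that do not exceed $n$, and put
$$
 U_j=\{y\in\Om:\ 4\rho/j\le|y-x|<12\rho/j\}.
$$
These sets cover $\Om$, except for points within distance $12\rho/n$ of $x$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shells}
 \|k_n\|_{L^1}\le c_d\,\rho^{d/2}\Big(n^{-d/2}\sqrt{\k_n}
 +\sum_jj^{-d/2}\|q_jk_n\|\Big).
\end{equation}
By \eqref{eq:cluster}, $\k_{n+4j}-\k_n\le c_d\,j\k_n/n$ for $j\le n$.

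In the scalar case Lemma~\ref{lem:decay} gives $\|q_jk_n\|^2\le c_d\,j\k_n/n$. The
series $\sum_jj^{(1-d)/2}$ over the powers of $3$ converges because $d\ge2$, so
$\|k_n\|_{L^1}\le c_d(\rho^d\k_n/n)^{1/2}$. Both sides of \eqref{eq:Lebesgue} are
affine invariant, and by John's theorem we may assume $\rho^d\le c_d|\Om|$. This proves
\eqref{eq:Lebesgue}, and hence \eqref{eq:pointwise} in the scalar case.

In the gradient case we must also estimate $\|u_n\|$. For $m\ge1$ and
$m'=\lfloor m/2\rfloor$, the field $k_m-k_{m'}$ is orthogonal to $\nabla\Pi_{m'+1}$ and
has norm at most $\sqrt{\k_m}$. By \eqref{eq:AN},
$\|u_m-u_{m'}\|\le c\sqrt A\,m^{\g/2-1}$. Also $\|u_0\|\le c\sqrt A$. Summing along
$n,\lfloor n/2\rfloor,\dots$ and using $\g\ge2$, we get
$\|u_n\|\le c\sqrt A\,n^{\g/2-1}\log(n+1)$. Lemma~\ref{lem:decay} now yields
$$
 \|q_jk_n\|\le c\sqrt A\,\big(j^{1/2}n^{(\g-1)/2}+j\,n^{\g/2-1}\log(n+1)\big).
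$$
Since $d\ge2$, it follows from \eqref{eq:shells} that
$$
 \|k_n\|_{L^1}\le c\sqrt A\,\big(n^{(\g-1)/2}+n^{\g/2-1}\log^2(n+1)\big)
 \le c\sqrt A\,n^{(\g-1)/2}.
$$
As $e\cdot\CP_nF(x)=\la k_n,F\ra$ and $e$ is arbitrary, this is \eqref{eq:pointwise}.

By \eqref{eq:Kmax} we may take $\g=2\s+1$ at every point. Finally, with $q$ as in
\eqref{eq:Jackson},
$$
 f-S_nf=(I-S_n)(f-q),\qquad \nabla(f-R_nf)=(I-\CP_{n-1})\nabla(f-q).
$$
Since $f-R_nf$ has mean zero, \eqref{eq:B1} and \eqref{eq:B2} follow. \qed

\subsection{Proof of Theorem \ref{thm:Sobolev}}
Fix an interior point $x$, so that $B_x(u,u)\sim\|u\|^2_{L^2(\partial\Om)}$. Assume
$\|f\|_{W^r_2}=1$, take $q$ from \eqref{eq:Jackson}, and put $u=f-S_nf$. Then
$\|u\|\le cn^{-r}$. Since $u\perp\Pi_n$ and $E_x$ preserves $\Pi_n$,
$$
 B_x(u,u)=2\la E_x(f-q),u\ra+d\|u\|^2\le c\,n^{1-2r}.
$$
This is \eqref{eq:trace}.

For $p\in\Pi_n$, Lemma~\ref{lem:boundary} and the triangle inequality give
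\begin{equation}\label{eq:invtrace}
 B_x(p,p)^{1/2}\le\sum_{m=0}^n\sqrt{2m+d}\,\|\proj_mp\|\le\sqrt{(n+1)(n+d)}\,\|p\|,
\end{equation}
which extends the inverse trace inequality for simplices in \cite{WH}. If $h\in W^1_2$
is orthogonal to $\Pi_{n-1}$ and $p\in\Pi_{n-1}$, then
$\la\partial_ih,p\ra=\int_{\partial\Om}hp\,\nu_i\,d\omega$. By \eqref{eq:invtrace},
\begin{equation}\label{eq:commute}
 \|S_{n-1}\partial_ih\|\le c\,n\|h\|_{L^2(\partial\Om)}.
\end{equation}
We apply this with $h=u$. Since
$(I-S_{n-1})\partial_iu=(I-S_{n-1})\partial_i(f-q)$, we obtain
$\|\partial_iu\|\le cn^{3/2-r}$, which is \eqref{eq:B3} for $k=1$.

If $h\in\CV_m$, then \eqref{eq:commute} with $n=m$ and Lemma~\ref{lem:boundary} give
$\|\partial_ih\|\le cm^{3/2}\|h\|$. Summing over $m\le n$ gives the Markov inequality
$\|\partial_ip\|\le cn^2\|p\|$ on $\Pi_n$. Hence, for $1\le k\le r$,
$$
 \|u\|_{W^k_2}\le\|f-q\|_{W^k_2}+c\,n^{2k-2}\|q-S_nf\|_{W^1_2}\le c\,n^{2k-r-1/2}.
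 \qed
$$

\subsection{Proof of Theorem \ref{thm:lower}}
We make an affine change of variables so that \eqref{eq:position} holds, with
$w=\sqrt{1-t^2}$ or $w=1-t$. The Sobolev norms are replaced by equivalent ones. In the
gradient case $\CP_n$ becomes the projection for an inner product $\int F\cdot HG$,
where $H$ is a constant positive definite matrix. In this subsection all products of
vector fields refer to $H$. This does not affect \eqref{eq:Rellich} or
Lemma~\ref{lem:boundary}.

Put $\vi(t)=\sqrt{1-t^2}$ and
$$
 W(t)=w(t)^{d-1}=(1-t)^\a(1+t)^\b .
$$
Thus $\a=\b=(d-1)/2$ if $\Om$ is smooth, and $\a=d-1$, $\b=0$ if $\Om$ is conical. In
both cases $\s=\a+1/2$. We use the coordinates $(v,t)$ with $v=y'/w(t)$, in which
$dy=W(t)\,dv\,dt$. Let $\CA$ be the set of even functions in $C_c^\infty(\{|v|<b\})$,
and let $p_n^{(\a,\b)}$ be the orthonormal Jacobi polynomial with positive leading
coefficient. For $a\in\CA$ and integers $m\ge0$ define
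$$
 f_{a,m}(y)=a(v)\,\vi(t)^{2m}\,p_n^{(\a+m,\b+m)}(t),\qquad f_a=f_{a,0}.
$$
The following lemma is proved in Appendix~A. Its constants may depend on $a$, $m$
and $r$.

\begin{lem}\label{lem:test}
Let $a\in\CA$ and $n\ge1$.
\begin{enumerate}
\item[(i)] $f_{a,m}\perp\Pi_{n-1}$, and $S_nf_{a,m}=c_{n,m}S_nf_a$ with
$c_{n,m}\to2^{-m}$ as $n\to\infty$.
\item[(ii)] $\|f_a\|^2=\int a^2\,dv$, $\ |f_a|\le c\,(W\vi)^{-1/2}$, and
$$
 \dist(f_a,\Pi_n)\le c\,n^{-1/2},\qquad
 \dist(f_ae_d,\nabla\Pi_{n+1})\le c\,n^{-1/2}.
$$
\item[(iii)] Let $m=d+2r+2$. Then $f_{a,m}$ is continuous on $\Om$, and
$\|f_{a,m}\|_{W^j_\infty}\le cn^j$ for $j\le r$. There is a function $g$ with
$\|g\|_{W^j_\infty}\le cn^{j-1}$ for $j\le r$ and
$\|\nabla g-f_{a,m}e_d\|_{L^\infty}\le c/n$.
\end{enumerate}
\end{lem}

Write $F_a=f_a$ in the scalar case and $F_a=f_ae_d$ in the gradient case. Fix
$a\in\CA$, $a\ne0$, and put
$$
 L=\CP_nF_a,\qquad u=F_a-L .
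$$
By the lemma, $L\in\CM_n\ominus\CM_{n-1}$ and $\|u\|\le cn^{-1/2}$, so $\|L\|\ge c$ for
large $n$. The main step is to show that $L$ focuses at $e_d$.

\begin{prop}\label{prop:focus}
There is a constant $A$ such that, for all large $n$, the set
$\Gamma=\{y\in\partial\Om:\ 1-t\le An^{-2}\}$ satisfies
$\int_\Gamma|L|^2\,d\omega\ge c\,n$.
\end{prop}

\begin{proof}
Let $d\mu=(y+e_d)\cdot\nu\,d\omega$, which is a positive measure bounded by
$c\,d\omega$. Lemma~\ref{lem:boundary} with $x=-e_d$ gives
\begin{equation}\label{eq:mass}
 \int_{\partial\Om}|L|^2\,d\mu=(2n+d)\|L\|^2\ge c\,n .
\end{equation}
We claim that
\begin{equation}\label{eq:moment}
 \int_{\partial\Om}(1-t)|L|^2\,d\mu\le c/n .
\end{equation}
The proposition follows from these two bounds by Chebyshev's inequality.

Let $X=y'\cdot\nabla_{y'}$, acting on each component, and put
$$
 Q(F,G)=\la XF,G\ra+\la F,XG\ra+(d-1)\la F,G\ra .
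$$
By the divergence theorem,
$Q(L,L)=\int_{\partial\Om}|L|^2\,(y',0)\cdot\nu\,d\omega$. Now
$$
 (y',0)=\frac{1+t}2\,(y-e_d)+\frac{1-t}2\,(y+e_d),
$$
and $(y-e_d)\cdot\nu\ge0$ because $e_d\in\Om$. So the left side of \eqref{eq:moment} is
at most $2Q(L,L)$.

We have $XF_a=F_{a_1}$, where $a_1=v\cdot\nabla a\in\CA$. On each slice
$t=\text{const}$, $|t|<1$, the function $F_a$ is smooth and is supported in the
interior of the slice of $\Om$. Integration by parts in $y'$ gives
$Q(F_a,L)=Q(F_a,F_a)=0$. Therefore
$$
 Q(L,L)=Q(u,u)=2\la Xu,u\ra+(d-1)\|u\|^2 .
$$
Let $\widetilde X=X$ in the scalar case. In the gradient case let
$\widetilde XF=XF+(F',0)$, where $F=(F',F_d)$, so that
$\widetilde X\nabla h=\nabla Xh$. In both cases $\widetilde X\CM_n\subset\CM_n$ and
$\widetilde XF_a=F_{a_1}$. Since $u\perp\CM_n$,
$$
 \la Xu,u\ra\le\la\widetilde Xu,u\ra+c\|u\|^2
 =\la F_{a_1}-\CP_nF_{a_1},u\ra+c\|u\|^2 .
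$$
By Lemma~\ref{lem:test}(ii) for $a$ and $a_1$, the right side is at most $c/n$. This
proves \eqref{eq:moment}.
\end{proof}

By \eqref{eq:position}, $\Gamma$ lies in a ball of radius $c\,w(1-An^{-2})$. The part
of a convex surface inside a ball has area at most that of the bounding sphere, so
$\omega(\Gamma)\le cn^{-2\a}$. Proposition~\ref{prop:focus} gives
\begin{equation}\label{eq:peak}
 \|L\|_{L^\infty}\ge c\,n^{\a+1/2}=c\,n^\s .
\end{equation}

Take $f=f_{a,m}$ and $g$ from Lemma~\ref{lem:test}(iii). In the scalar case
$S_nf=c_{n,m}L$, so $\|S_nf\|_{L^\infty}\ge cn^\s$. In the gradient case part (i) of
the lemma gives $\CP_n(fe_d)=c_{n,m}L$. Hence, by Theorem~\ref{thm:uniform},
$$
 \|\nabla R_{n+1}g-c_{n,m}L\|_{L^\infty}
 =\|\CP_n(\nabla g-fe_d)\|_{L^\infty}\le c\,n^{\s-1},
$$
and \eqref{eq:peak} gives $\|\nabla R_{n+1}g\|_{L^\infty}\ge cn^\s$.

It remains to estimate $\|L\|_{W^k_2}$ from below in the scalar case. Let
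$\tau=Mn^{-2}$, where the constant $M\ge\max\{1,A\}$ will be chosen. The origin is an
interior point of $\Om$. So, for large $n$, the set $\Gamma$ lies on the graph of a
fixed concave Lipschitz function of $y'$, and the vertical segments of length $\tau$
below $\Gamma$ lie in $\Om_M=\{y\in\Om:\ 1-t\le2Mn^{-2}\}$. By
Lemma~\ref{lem:test}(ii),
$$
 \int_{\Om_M}L^2\le2\int_{\Om_M}f_a^2+2\|u\|^2\le c\sqrt M/n,
$$
with $c$ independent of $M$. On each segment we use the Sobolev inequality
$$
 h(0)^2\le c\,\tau^{-1}\int_0^\tau h^2+c\,\tau^{2k-1}\int_0^\tau|h^{(k)}|^2 .
$$
Integrating in $y'$ and using Proposition~\ref{prop:focus}, we obtain
$$
 n\le c\,nM^{-1/2}+c\,\tau^{2k-1}\|\partial_t^kL\|^2 .
$$
For $M$ large the first term on the right is at most $n/2$, and so
$\|\partial_t^kL\|^2\ge cn^{4k-1}$. \qed

\section{Applications and examples}

\subsection{The spectral-Galerkin method}
Consider the Neumann problem $-\Delta u=f$ in $\Om$, $\partial_\nu u=g$ on
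$\partial\Om$, with compatible data and $\int_\Om u=0$. Its spectral-Galerkin
approximation is the polynomial $u_n\in\Pi_n$ of mean zero such that
$$
 \la\nabla u_n,\nabla q\ra=\la f,q\ra+\int_{\partial\Om}gq\,d\omega,\qquad q\in\Pi_n .
$$
By \eqref{eq:Ritz}, $u_n=R_nu$.

\begin{thm}\label{thm:Galerkin}
Let $\Om$ be a convex body, $r\ge1$ and $1\le p\le\infty$. If the solution $u$ belongs
to $W^r_p(\Om)$, then
$$
 \|u-u_n\|_{W^1_p}\le c\,n^{1-r+\s|1-2/p|}\|u\|_{W^r_p}.
$$
If $\Om$ is smooth or conical and $2+1/\s<p\le\infty$, then, for large $n$,
$$
 \sup_{\|u\|_{W^r_p}\le1}\|u-R_nu\|_{W^1_p}\ge c\,n^{1-r+\s-(2\s+1)/p}.
$$
\end{thm}

\begin{proof}
The projection $\CP_n$ is self-adjoint and has norm at most $cn^\s$ on $L^\infty$. By
duality and interpolation its norm on $L^p$ is at most $cn^{\s|1-2/p|}$. The first
estimate follows from \eqref{eq:Jackson} and Poincar\'e's inequality.

For $q\in\Pi_n$, $p<\infty$ and an integer $m\ge p/2$, apply \eqref{eq:extremal} and
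\eqref{eq:Kmax} to $q^m$. This gives
$\|q\|_{L^\infty}\le cn^{(2\s+1)/p}\|q\|_{L^p}$, which is trivial for $p=\infty$. So the
function $g$ of Theorem~\ref{thm:lower} satisfies
$\|\nabla R_{n+1}g\|_{L^p}\ge cn^{\s-(2\s+1)/p}$. The exponent is positive, while
$\|\nabla g\|_{L^p}\le c$ and $\|g\|_{W^r_p}\le cn^{r-1}$.
\end{proof}

Thus the Galerkin solution does not converge at the rate $n^{1-r}$ of best
approximation on any smooth convex body when $p>2+2/d$. In particular, in this range
the cut-off function in the main theorem of \cite{LX} cannot be removed for $s=1$, and
for $p=\infty$ the exact loss is $n^{d/2}$.

\subsection{Examples}

\begin{exam}\rm
Let $\Om$ be a cone with apex $x$, and let $s$ be the affine function that equals $0$
at $x$ and $1$ on the base. The average of $p\in\Pi_n$ over a level set of $s$ is a
polynomial of degree at most $n$ in $s$, equal to $p(x)$ at $s=0$. Hence $K_n(x,y)$ is
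the reproducing kernel at $0$ for the weight $d|\Om|s^{d-1}$ on $[0,1]$, evaluated at
$s(y)$, and
$$
 |\Om|K_n(x,x)=\sum_{m=0}^n\frac{2m+d}d\binom{m+d-1}m^2=N_n^2 .
$$
So every inequality in the monotonicity of Theorem~\ref{thm:A} is an equality.
\end{exam}

\begin{exam}\rm
In the plane the Lebesgue constant is of order $n$ on every smooth convex body. It is
of order $n^{3/2}$ on every convex polygon that has a side parallel to no other side,
for instance on every convex polygon with an odd number of sides.
\end{exam}

Theorem~\ref{thm:lower} also restricts summability.

\begin{cor}
If $\Om$ is smooth or conical and $0\le\delta<\s$, then the Ces\`aro $(C,\delta)$ means
of the orthogonal expansion are not uniformly bounded on $C(\Om)$.
\end{cor}

\begin{proof}
Let $C_n^\delta$ denote the means and put $A_n^\delta=\binom{n+\delta}n$. Then
$\proj_n=\sum_{j\le n}A_j^{-\delta-2}A^\delta_{n-j}C^\delta_{n-j}$ and
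$\sum_j|A_j^{-\delta-2}|<\infty$. Bounded means would give
$\|\proj_n\|_{C\to C}\le cn^\delta$. But the function $f$ of Theorem~\ref{thm:lower}
has $\proj_nf=S_nf$.
\end{proof}

Two questions are not settled here. The two exponents in Theorem~\ref{thm:Galerkin}
agree only for $p=\infty$. And on bodies that are neither smooth nor conical, such as
the regular hexagon, we have only upper estimates for the Lebesgue constant.

\appendix
\section{Jacobi polynomials and the proof of Lemma \ref{lem:test}}

We use three facts from \cite[(4.3.3), (4.21.6), (4.21.7), Theorem 7.32.2]{Sz}. For
$\a,\b\ge0$ we have $p_n^{(\a,\b)}=c_nP_n^{(\a,\b)}$ with $c_n\sim\sqrt n$, and the
monic Jacobi polynomial has squared norm
\begin{equation}\label{eq:monic}
 h_n^{(\a,\b)}=2^{2n+\a+\b+1}\,
 \frac{n!\,\Gamma(n+\a+1)\Gamma(n+\b+1)\Gamma(n+\a+\b+1)}
 {\Gamma(2n+\a+\b+1)\Gamma(2n+\a+\b+2)},
\end{equation}
which is asymptotic to $\pi2^{-2n-\a-\b}$. For all real $\a,\b$,
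\begin{equation}\label{eq:der}
 \frac d{dt}P_n^{(\a,\b)}=\frac{n+\a+\b+1}2\,P_{n-1}^{(\a+1,\b+1)} .
\end{equation}
Finally,
\begin{equation}\label{eq:size}
 |P_n^{(\a,\b)}(t)|\le c\,n^{-1/2}(1-t)^{-\a/2-1/4}(1+t)^{-\b/2-1/4}
\end{equation}
for all real $\a,\b$ if $\vi(t)\ge1/n$, and for all $|t|<1$ if $\a,\b\ge-1/2$.

From now on $\a,\b,w,W$ are as in Section~4.4, and $p_n=p_n^{(\a,\b)}$. In both cases
$w^l$ is a polynomial of degree $l$ when $l$ is even.

\begin{lem}\label{lem:distance}
For even $l\le n$ there is a polynomial $r$ of degree $n-l$ in $t$ such that
$$
 \int_{-1}^1(p_n-w^lr)^2\,W\,dt\le\frac{2l(l+d)}n .
$$
\end{lem}

\begin{proof}
Let $Q$ be $w^l$ times the Jacobi polynomial of degree $n-l$ for the weight $w^{2l}W$,
normalized so that $Q$ is monic. Put $h=h_n^{(\a,\b)}$ and $h'=\int Q^2W\,dt$. Thus
$h'=h_{n-l}^{(\a+l,\b+l)}$ in the smooth case and $h'=h_{n-l}^{(\a+2l,0)}$ in the
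conical case. Since $\int p_nQW\,dt=\sqrt h$, the squared distance from $p_n$ to the
multiples of $Q$ is $1-h/h'$. By \eqref{eq:monic},
$$
 \frac h{h'}=\prod_{j=0}^{l-1}\Big(\frac{n-j}{n+d+j}\Big)^\epsilon,
$$
with $\epsilon=1$ in the smooth case and $\epsilon=2$ in the conical case. Hence
$1-h/h'\le2\sum_{j<l}(d+2j)/n\le2l(l+d)/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
(i) Let $q\in\Pi_n$. Since $a$ is even,
$\bar q(t)=\int a(v)q(vw(t),t)\,dv$ is a polynomial of degree at most $\deg q$. If
$\lambda$ is its coefficient of $t^n$, then
$$
 \la f_{a,m},q\ra=\int_{-1}^1\bar q\,p_n^{(\a+m,\b+m)}\vi^{2m}W\,dt
 =\lambda\sqrt{h_n^{(\a+m,\b+m)}}.
$$
This proves (i), with $c_{n,m}^2=h_n^{(\a+m,\b+m)}/h_n^{(\a,\b)}$.

(ii) The norm of $f_a$ is clear, and the pointwise bound is \eqref{eq:size}. Extend $a$
by zero. By Jackson's theorem and symmetrization we can write
$a=\sum_{i\ge1}a^{(i)}$ on $\{|v|\le b'\}$, where $a^{(i)}$ is an even polynomial of
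degree at most $l=2^i$ and $|a^{(i)}|\le c4^{-i}$ on this ball. The function
$a^{(i)}(v)w(t)^l$ is a polynomial in $y$ of degree at most $l$. So, if $l\le n$,
Lemma~\ref{lem:distance} and the second inclusion in \eqref{eq:position} give
$$
 \dist\big(a^{(i)}(v)p_n(t),\Pi_n\big)\le c\,4^{-i}\,l\,n^{-1/2}.
$$
For $l>n$ this bound is trivial. Summing over $i$ gives
$\dist(f_a,\Pi_n)\le cn^{-1/2}$.

For the remaining statements let $\Psi_m$ be the multiple of
$P_{n+1}^{(\a+m-1,\b+m-1)}$ whose derivative is $p_n^{(\a+m,\b+m)}$, and put
$g_m=a(v)\vi^{2m}\Psi_m(t)$. By \eqref{eq:der} and \eqref{eq:size},
\begin{equation}\label{eq:Psi}
 |\Psi_m^{(i)}|\le c\,n^{i-1}W^{-1/2}\vi^{-m-i+1/2},\qquad i\ge0,
\end{equation}
where we assume $\vi\ge1/n$ if $m=i=0$. Since $1/w\le c\vi^{-2}$ and
$|w^{(i)}/w|\le c\vi^{-2i}$, every derivative of order $j$ of $a(y'/w(t))\vi^{2m}$ is
bounded by $c\vi^{2m-2j}$. In particular, under the same assumption,
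\begin{equation}\label{eq:gradient}
 |\nabla g_m-f_{a,m}e_d|\le c\,n^{-1}W^{-1/2}\vi^{m-3/2}.
\end{equation}

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put
$\tilde g=\chi(n\vi)g_0$. This function is smooth on $\Om$. We have
$|\partial_t\chi(n\vi)|\le cn/\vi$, and this derivative vanishes unless
$1\le n\vi\le2$. Together with \eqref{eq:Psi}, \eqref{eq:gradient} and the pointwise
bound for $f_a$, this gives
$$
 |\nabla\tilde g-f_ae_d|\le c\,(W\vi)^{-1/2}\min\{1,(n\vi)^{-1}\}.
$$
With $t=\cos\theta$ it follows that
$$
 \|\nabla\tilde g-f_ae_d\|^2\le c\int_0^\pi\min\{1,(n\sin\theta)^{-2}\}\,d\theta
 \le c/n .
$$
Hence $\dist(\nabla\tilde g,(\Pi_n)^d)\le cn^{-1/2}$, and \eqref{eq:CM} yields
$\dist(f_ae_d,\nabla\Pi_{n+1})\le cn^{-1/2}$.

(iii) We have $W^{-1/2}\le c\vi^{1-d}$. By \eqref{eq:Psi} and the Leibniz rule, the
derivatives of order $j$ of $f_{a,m}$ and of $g_m$ are bounded by
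$cn^j\vi^{m-d-2j+1/2}$ and $cn^{j-1}\vi^{m-d-2j+3/2}$, respectively. For $m=d+2r+2$ and
$j\le r$ the exponents of $\vi$ are positive. This gives the continuity of $f_{a,m}$
and the bounds on the norms, with $g=g_m$. The last inequality follows from
\eqref{eq:gradient}.
\end{proof}

\end{document}
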